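\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{Small squarefree numbers in every reduced class to almost all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for almost all moduli $q$, every reduced residue class contains a squarefree number below $q^{11/10+\epsilon}$. We also prove a Bombieri--Vinogradov theorem for squarefree numbers with level of distribution $6/7$. The previous exponents were $4/3$ and $3/4$.
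\end{abstract}

\maketitle

\section{Introduction}

For fixed coprime integers $a$ and $q$, the number $S(x;q,a)$ of squarefree $n\leq x$ with $n\equiv a \bmod q$ satisfies
\begin{equation}
\label{asymptotic}
S(x;q,a)\sim c(q)\frac xq, \qquad c(q):=\prod_{p\nmid q}\left(1-\frac1{p^2}\right).
\end{equation}
This is believed to hold uniformly for $q\leq x^{1-\epsilon}$. In particular, if $n(q,a)$ denotes the least positive squarefree number in the class $a\bmod q$ and
$$n(q):=\max_{(a,q)=1}n(q,a),$$
then one should have $n(q)\ll_\epsilon q^{1+\epsilon}$. The problem of bounding $n(q)$ goes back to Prachar and Erd\H{o}s.

We allow a thin set of exceptional moduli, but no exceptional residue class. The difficulty is that the worst class may depend on $q$ in an arbitrary way. We will see, however, that a single progression with no small squarefree member produces a large number of very short progressions in which several terms have large square factors. These can be counted without any reference to $q$, and there are too few of them to serve many moduli. This leads to our main theorem.

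\begin{theorem}
\label{main}
Fix $\frac1{10}<\delta\leq\frac2{13}$ and $\epsilon>0$. For $Q\geq1$ we have
\begin{equation}
\label{main bound}
\#\{q\leq Q: n(q)>q^{1+\delta}\}\ll_{\delta,\epsilon}Q^{1-\frac{10}7\left(\delta-\frac1{10}\right)+\epsilon}.
\end{equation}
In particular, for every $\epsilon>0$, almost all moduli $q$ satisfy
$$n(q)\leq q^{\frac{11}{10}+\epsilon}.$$
\end{theorem}

\begin{remark}
Since \eqref{main bound} saves a power of $Q$, the last assertion also holds for almost all prime moduli.
\end{remark}

\begin{remark}
We do not reach the conjectured exponent $1+\epsilon$ for all classes. We do obtain it for all but $q^{1/7+\epsilon}$ classes modulo almost every $q$; see Proposition \ref{few classes}.
\end{remark}

\section{Past results}

Prachar \cite{prachar} proved \eqref{asymptotic} for $q\leq x^{2/3-\epsilon}$, which gives $n(q)\ll q^{3/2+\epsilon}$. Erd\H{o}s \cite{erdos60} refined this bound, Heath-Brown \cite{HB82} lowered the exponent to $13/9$, and Nunes \cite{nunes} lowered it to $36/25$. For small moduli we will use the following estimate from \cite{hooley}, in which
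$$E(x;q,a):=S(x;q,a)-c(q)\frac xq.$$

\begin{theorem}[Hooley]
\label{Hooley}
Uniformly for $x\geq1$ and $(a,q)=1$,
$$E(x;q,a)\ll_\epsilon (x/q)^{1/2}+q^{1/2+\epsilon}.$$
\end{theorem}

More is known when some moduli may be discarded. Orr \cite{orr} gave a theorem of Bombieri--Vinogradov type with exponent $2/3$, and Hooley \cite{hooley} proved \eqref{asymptotic} for a positive proportion of the moduli $q\leq x^{3/4-\epsilon}$. Liu, Shparlinski and Zhang \cite{LSZ} reached the exponent $3/4$ for almost all moduli (see the account in \cite{mangerel}), which corresponds to the exponent $4/3$ for the least squarefree number. Mangerel \cite{mangerel} passed this point for smooth squarefree moduli, with the exponent $\frac34+\frac1{1044}$. The value $3/4$ is a natural barrier: even a bound $x^{1/4+\epsilon}$ for the error term of every sum $\sum_{n\leq x}\mu^2(n)\chi(n)$, applied one character at a time, would go no further.

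Apart from Theorem \ref{Hooley}, our argument is elementary, and several of its ingredients are known. We describe two terms $n\equiv n'\bmod q$ by the small complementary divisor $(n'-n)/q$, as Hooley \cite{hooleyBDH} does for the variance of primes. Counting tuples of nearby integers with large square factors is standard in the study of gaps between squarefree numbers (see \cite{erdos51}, \cite{filaseta}). The use of lattices to count square divisors appears in the work of Heath-Brown \cite{HB84} and Greaves \cite{greaves}. Kane \cite{kane} combined lattices with conics to count solutions of $A+B=C$, and Lemma \ref{tuples} is a simple variant of his argument for several linear forms. Averaging over subprogressions goes back to Varnavides \cite{varnavides}. Finally, extracting a prime factor of prescribed size is a familiar device; see \cite{MR} for multiplicative functions and \cite{MS} for smooth squarefree numbers.

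Our contribution lies in Propositions \ref{transfer one} and \ref{transfer two}. They convert one bad residue class into many short progressions at two different heights, and we play the two heights against each other.

\section{Main results}

Theorem \ref{main} and the two theorems below will be deduced from a single statement with explicit exceptional sets, Theorem \ref{technical}. The first gives the asymptotic formula.

\begin{theorem}
\label{BV}
For every $\epsilon>0$ there is $\kappa>0$ such that
$$\sum_{q\leq x^{6/7-\epsilon}}\ \max_{1\leq y\leq x}\ \max_{(a,q)=1}|E(y;q,a)|\ll_\epsilon x^{1-\kappa}.$$
\end{theorem}

In a longer range we obtain a lower bound of the correct order of magnitude.

\begin{theorem}
\label{lower}
For every $\epsilon>0$ there are $c,\kappa>0$ with the following property. If $x$ is large enough in terms of $\epsilon$ and $1\leq Q\leq x^{10/11-\epsilon}$, then all but $O_\epsilon(Q^{1-\kappa})$ moduli $q\leq Q$ satisfy
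$$\min_{(a,q)=1}S(x;q,a)\geq c\,\frac xq.$$
\end{theorem}

At the conjectured exponent we can bound the total number of exceptional classes.

\begin{proposition}
\label{few classes}
Fix $\delta,\epsilon>0$. The number of pairs $(q,a)$ with $1\leq a\leq q\leq Q$, $(a,q)=1$ and $n(q,a)>q^{1+\delta}$ is $O_{\delta,\epsilon}(Q^{8/7+\epsilon})$.
\end{proposition}

Here the trivial bound is $Q^2$, and the exponent $8/7$ does not deteriorate as $\delta\to0$.

\section{Notation}

The letters $p$ and $\ell$ denote primes, and $\tau$ is the divisor function. We use without comment that $\tau(n)\ll_\epsilon n^\epsilon$ and $\sum_p p^{-2}<\frac12$.

\begin{definition}
For $D\geq1$, we put
$$\cB_D:=\{n\geq1: p^2\mid n\text{ for some prime }D<p\leq2D\}.$$
\end{definition}

\begin{definition}
Let $X,D\geq1$, and let $k,H$ be positive integers. We denote by $N_k(X,H,D)$ the number of pairs of coprime integers $1\leq u,v\leq X$ such that at least $k$ of the numbers
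$$u,\ u+v,\ \dots,\ u+(H-1)v$$
belong to $\cB_D$.
\end{definition}

Our bounds for $N_k$ will be expressed through the following function.

\begin{definition}
For an integer $K\geq3$, we put
$$F_K(X,D):=\min\left\{\frac{X^3}{D^5},\ \min_{1\leq k\leq K}\left(D^k+\frac{X^2}{D^k}\right)\right\}.$$
\end{definition}

\begin{definition}
We denote by $S_Z(y;q,a)$ the number of positive integers $n\leq y$ with $n\equiv a\bmod q$ such that $p^2\nmid n$ for all $p\leq Z$.
\end{definition}

\section{Lemmas}

The squares of small primes are easily removed from any progression.

\begin{lemma}
\label{small squares}
For $y,Z\geq1$ and $(a,q)=1$ we have
$$S_Z(y;q,a)=c(q)\frac yq+O_\epsilon\left(y^\epsilon\left(\frac y{qZ^{1/2}}+Z\right)\right).$$
\end{lemma}

\begin{proof}
Let $s(n)$ be the product of the primes $p\leq Z$ with $p^2\mid n$, and put
$$f(n):=\sum_{\substack{d\leq Z\\ d^2\mid n}}\mu(d)=\sum_{\substack{d\leq Z\\ d\mid s(n)}}\mu(d).$$
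Then
$$\sum_{\substack{n\leq y\\ n\equiv a\bmod q}}f(n)=\sum_{\substack{d\leq Z\\(d,q)=1}}\mu(d)\left(\frac y{qd^2}+O(1)\right)=c(q)\frac yq+O\left(\frac y{qZ}+Z\right).$$
If $s(n)\leq Z$, then $f(n)$ is the indicator of the condition $s(n)=1$. In general $|f(n)|\leq\tau(n)\ll_\epsilon y^\epsilon$, so it remains to count the terms with $s(n)>Z$.

For such a term, $s(n)$ has a divisor $d\in(Z^{1/2},Z]$. Indeed, either one of its prime factors lies in this interval, or all of them are at most $Z^{1/2}$ and we may multiply them until the product first exceeds $Z^{1/2}$. Since $d^2\mid n$ and $(d,q)=1$, the number of these terms is at most
$$\sum_{Z^{1/2}<d\leq Z}\left(\frac y{qd^2}+1\right)\ll\frac y{qZ^{1/2}}+Z.$$
\end{proof}

The next two lemmas are classical. We include their short proofs because uniformity matters.

\begin{lemma}
\label{lattice}
A sublattice of $\mathbb Z^2$ of index $\Delta$ contains at most $1+2X^2/\Delta$ points $(u,v)$ with $u,v$ coprime and $1\leq u,v\leq X$.
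\end{lemma}

\begin{proof}
No two of these points are proportional, so we may order them by slope. Two consecutive points form with the origin a triangle of area at least $\Delta/2$. These triangles lie in $[0,X]^2$ and have disjoint interiors.
\end{proof}

\begin{lemma}
\label{binary}
Uniformly in the positive integers $A,B,N$, the equation $As^2+Bt^2=N$ has $O_\epsilon(N^\epsilon)$ solutions in positive integers $s,t$.
\end{lemma}

\begin{proof}
We may assume that $A\leq N$. Each solution gives a different algebraic integer $As+t\sqrt{-AB}$ of norm $AN$ in $\mathbb Q(\sqrt{-AB})$. This field has at most $\tau(AN)$ integral ideals of norm $AN$, and its ring of integers has at most six units.
\end{proof}

We can now count short progressions in which several terms have large square factors.

\begin{lemma}
\label{tuples}
Let $K\geq3$ be an integer, let $X,D\geq1$, and let $H$ be an integer with $1\leq H\leq D^2$. Then
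$$N_K(X,H,D)\ll_{K,\epsilon}H^{2K+1}X^\epsilon F_K(X,D).$$
\end{lemma}

\begin{proof}
We may assume that $\epsilon\leq\frac12$. Since $N_K\leq N_k$ for $k\leq K$, it is enough to show that
\begin{align}
\label{lattice bound}
N_k(X,H,D)&\ll_k H^k\left(D^k+\frac{X^2}{D^k}\right)\qquad(k\geq1),\\
\label{conic bound}
N_3(X,H,D)&\ll_\epsilon H^7\frac{X^{3+\epsilon}}{D^5}.
\end{align}

If $(u,v)$ is counted by $N_k(X,H,D)$, then there are integers $0\leq j_1<\dots<j_k<H$ and primes $p_1,\dots,p_k\in(D,2D]$ such that
\begin{equation}
\label{conditions}
p_i^2\mid u+j_iv\qquad(1\leq i\leq k).
\end{equation}
No $p_i$ divides $v$, because $u$ and $v$ are coprime. If $p_i=p_l$ with $i<l$, it follows that $p_i^2\mid j_l-j_i$, which is impossible since $0<j_l-j_i<H\leq D^2$. Hence the primes are distinct, and \eqref{conditions} defines a sublattice of $\mathbb Z^2$ of index $(p_1\cdots p_k)^2>D^{2k}$. There are at most $H^k(2D)^k$ choices for the $j_i$ and the $p_i$, so Lemma \ref{lattice} gives \eqref{lattice bound}.

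For \eqref{conic bound}, take $k=3$ and write $u+j_iv=m_ip_i^2$. These numbers are at most $XH$, so $1\leq m_i\leq XH/D^2$. Eliminating $u$ and $v$ gives
\begin{equation}
\label{conic}
(j_3-j_2)m_1p_1^2+(j_2-j_1)m_3p_3^2=(j_3-j_1)m_2p_2^2.
\end{equation}
There are $O(H^3(XH/D^2)^3D)$ choices for $j_1,j_2,j_3,m_1,m_2,m_3$ and $p_2$. The right hand side of \eqref{conic} is then fixed, and it is at most $XH^2$. By Lemma \ref{binary} there are $O_\epsilon((XH^2)^\epsilon)$ choices for $(p_1,p_3)$. Since $u+j_1v$ and $u+j_2v$ determine $(u,v)$, this proves \eqref{conic bound}.
\end{proof}

It remains to optimize $F_K$. The next lemma is the source of the exponent $6/7$.

\begin{lemma}
\label{one height}
If $K\geq3$, $X,D\geq1$ and $D^K\geq X$, then $F_K(X,D)\leq2X^{8/7}$.
\end{lemma}

\begin{proof}
If $D>X^{8/21}$, then $X^3/D^5\leq X^{23/21}\leq X^{8/7}$. Otherwise it suffices to find $1\leq k\leq K$ with
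$$X^{6/7}\leq D^k\leq X^{8/7}.$$
For $X^{2/7}<D\leq X^{8/21}$ we take $k=3$. For $D\leq X^{2/7}$ we take the least $k\geq1$ with $D^k\geq X^{6/7}$. Then $k\leq K$ and $D^k\leq X^{6/7}D\leq X^{8/7}$.
\end{proof}

For the exponent $11/10$ we will be free to choose between two heights, depending on $D$.

\begin{lemma}
\label{two heights}
If $K\geq3$, $Q,M,D\geq1$ and $D^K\geq QM$, then
\begin{equation}
\label{minimum}
\min\left\{\frac{F_K(QM,D)}{M^2},\ \frac{F_K(Q,D)}M\right\}\leq\frac{2Q^{8/7}}{M^{10/7}}+\frac Q{M^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y:=QM^{1/2}$. We claim that the left hand side of \eqref{minimum} is at most
$$\frac{F_K(Y,D)}{M^2}+\frac Q{M^{1/2}}.$$
This suffices, by Lemma \ref{one height}, since $Y^{8/7}M^{-2}=Q^{8/7}M^{-10/7}$.

If $F_K(Y,D)=Y^3/D^5$, then
$$\frac{F_K(Q,D)}M\leq\frac{Q^3}{MD^5}=\frac{F_K(Y,D)}{M^{5/2}}.$$
Otherwise $F_K(Y,D)=z+Y^2/z$, where $z=D^k$ for some $1\leq k\leq K$. If $z\geq Y$, then
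$$\frac{F_K(QM,D)}{M^2}\leq\frac z{M^2}+\frac{Q^2}z\leq\frac z{M^2}+\frac Q{M^{1/2}}.$$
If $z<Y$, then
$$\frac{F_K(Q,D)}M\leq\frac zM+\frac{Q^2}{Mz}\leq\frac Q{M^{1/2}}+\frac{Y^2}{M^2z}.$$
The claim holds in each case.
\end{proof}

\section{Further results and proofs}

Until the end of the proof of Theorem \ref{technical} we fix $0<\eta\leq\frac1{400}$, we allow implied constants to depend on $\eta$, and we assume that $x$ is large in terms of $\eta$. We take
\begin{equation}
\label{parameters}
x^{1/2}\leq Q\leq x^{10/11},\qquad M:=\frac xQ,\qquad Z:=Mx^{-\eta},\qquad H:=\lceil x^{3\eta}\rceil,\qquad K:=12.
\end{equation}
With these choices,
\begin{equation}
\label{sizes}
x^{1/12}\leq Mx^{-3\eta}<Mx^{-2\eta}<Z<M\leq Q.
\end{equation}
Let $\cL$ be the set of primes in $(Mx^{-3\eta},Mx^{-2\eta}]$. For $D\geq Z$ we define
\begin{align*}
T_D(q,a)&:=\{n\leq x: n\equiv a\bmod q,\ n\in\cB_D\},\\
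T_D^*(q,a)&:=\{n\in T_D(q,a): \ell\mid n\text{ for some }\ell\in\cL\}.
\end{align*}
Let $\cE_D$ be the set of $q\in(Q,2Q]$ such that $|T_D(q,a)|\geq Mx^{-\eta}$ for some $a$ coprime to $q$. Define $\cE_D^*$ in the same way with $T_D^*$ in place of $T_D$, so that $\cE_D^*\subset\cE_D$.

The following two propositions are the heart of the paper. In the first, each exceptional modulus produces about $M^2$ short progressions of height $x$.

\begin{proposition}
\label{transfer one}
For $D\geq Z$ we have
$$|\cE_D|\ll\frac{x^{5\eta}}{M^2}N_K(x,H,D).$$
\end{proposition}

\begin{proof}
For each $q\in\cE_D$, fix one reduced class $1\leq a_q\leq q$ such that $T:=T_D(q,a_q)$ has at least $Mx^{-\eta}$ elements. The positive integers $n\leq x$ in this class have the form $a_q+hq$ with $0\leq h<M$, so there are at most $2M$ of them.

Let $R:=\lfloor M/H\rfloor$, which is $\gg Mx^{-3\eta}$, and let $1\leq r\leq R$. Sort the terms according to $h\bmod r$. Then cut each of the $r$ resulting progressions into blocks of $H$ consecutive terms, the last block being possibly shorter. The number of blocks is at most
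$$\frac{2M}H+r\leq3Mx^{-3\eta}.$$
From each block discard the $K-1$ largest elements of $T$, or all of them if there are fewer. At least
$$Mx^{-\eta}-3(K-1)Mx^{-3\eta}\geq\tfrac12Mx^{-\eta}$$
elements $n\in T$ remain. For each of them, at least $K$ of the numbers $n+jrq$ with $0\leq j<H$ belong to $\cB_D$. Letting $q$ and $r$ vary, we obtain
\begin{equation}
\label{triples}
\gg|\cE_D|\,M^2x^{-4\eta}
\end{equation}
triples $(q,r,n)$ with this property.

Given such a triple, put $g:=(n,rq)$. Since $(n,q)=1$, we have $g\mid r$. Define
$$u:=\frac ng,\qquad v:=\frac rg\,q.$$
These integers are coprime, and they satisfy $u\leq x$ and $v\leq2QR\leq2x/H\leq x$. As $g\leq R<Z\leq D$, no prime exceeding $D$ divides $g$. Hence $n+jrq\in\cB_D$ implies $u+jv\in\cB_D$, and $(u,v)$ is counted by $N_K(x,H,D)$.

We now bound the number of triples giving the same pair $(u,v)$. Since $q\mid v$, there are at most $\tau(v)\ll x^\eta$ possibilities for $q$. Once $q$ is known, so is $a_q$, and
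$$gu\equiv a_q\bmod q,\qquad (u,q)=1,\qquad 1\leq g\leq M<q.$$
These conditions determine $g$, and hence also $n=gu$ and $r=gv/q$. The number of triples is therefore $\ll x^\eta N_K(x,H,D)$. Comparing this with \eqref{triples} finishes the proof.
\end{proof}

In the second proposition, each exceptional modulus produces only about $M$ short progressions, but their height drops to $Q$.

\begin{proposition}
\label{transfer two}
For $D\geq Z$ we have
$$|\cE_D^*|\ll\frac{x^{4\eta}}MN_K(2Q,H,D).$$
\end{proposition}

\begin{proof}
Let $q\in\cE_D^*$, and fix a reduced class $a$ with $|T_D^*(q,a)|\geq Mx^{-\eta}$. For $\ell\in\cL$, let $t_\ell$ be the number of multiples of $\ell$ in $T_D^*(q,a)$. Then
\begin{equation}
\label{sum of t}
\sum_{\ell\in\cL}t_\ell\geq Mx^{-\eta},
\end{equation}
and $t_\ell=0$ if $\ell\mid q$.

For $\ell\nmid q$, define $1\leq u_\ell\leq q$ by $\ell u_\ell\equiv a\bmod q$. Each $u_\ell$ is coprime to $q$, and the $u_\ell$ are distinct because the primes of $\cL$ are less than $q$. Suppose that $n\in T_D^*(q,a)$ is a multiple of $\ell$. Then $n/\ell\equiv u_\ell\bmod q$ and $n/\ell<Qx^{3\eta}$, so
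$$\frac n\ell=u_\ell+jq\qquad\text{for some }0\leq j<H.$$
Moreover $n/\ell\in\cB_D$, because $\ell<Z\leq D$. It follows that $t_\ell\leq H$, and that $(u_\ell,q)$ is counted by $N_K(2Q,H,D)$ whenever $t_\ell\geq K$.

The primes with $t_\ell<K$ contribute at most $KMx^{-2\eta}$ to \eqref{sum of t}. Hence the number of primes with $t_\ell\geq K$ is at least $Mx^{-\eta}/(2H)\gg Mx^{-4\eta}$. Thus $N_K(2Q,H,D)$ counts $\gg Mx^{-4\eta}$ pairs with second coordinate $q$, and we conclude by summing over $q\in\cE_D^*$.
\end{proof}

Combining these propositions with the lemmas gives the general form of our results.

\begin{theorem}
\label{technical}
Fix $0<\eta\leq\frac1{400}$. Let $x$ be large in terms of $\eta$, let $x^{1/2}\leq Q\leq x^{10/11}$, and put $M=x/Q$.

\textup{(i)} For all but $O_\eta(x^{8/7+82\eta}M^{-2})$ moduli $q\in(Q,2Q]$, we have
$$\max_{1\leq y\leq x}\ \max_{(a,q)=1}|E(y;q,a)|\ll_\eta Mx^{-\eta/2}.$$

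\textup{(ii)} For all but
$$O_\eta\left(x^{82\eta}\left(\frac{Q^{8/7}}{M^{10/7}}+\frac Q{M^{1/2}}\right)\right)$$
moduli $q\in(Q,2Q]$, we have
$$\min_{(a,q)=1}S(x;q,a)\geq\frac\eta{50}\,\frac xq.$$
\end{theorem}

\begin{proof}
We keep the notation \eqref{parameters}. Let $\cD$ be the set of numbers $2^iZ<x^{1/2}$ with $i\geq0$. It has $O(\log x)$ elements, and every $n\leq x$ divisible by the square of a prime $p>Z$ lies in $\cB_D$ for some $D\in\cD$. By \eqref{sizes}, each $D\in\cD$ satisfies $H\leq D^2$ and $D^K\geq x$.

We have $H^{2K+1}\ll x^{75\eta}$ and $F_K(2Q,D)\leq8F_K(Q,D)$. Lemma \ref{tuples} with $\epsilon=\eta$, together with Propositions \ref{transfer one} and \ref{transfer two}, therefore gives
\begin{equation}
\label{both bounds}
|\cE_D^*|\leq|\cE_D|\ll x^{81\eta}\frac{F_K(QM,D)}{M^2},\qquad|\cE_D^*|\ll x^{81\eta}\frac{F_K(Q,D)}M.
\end{equation}

(i) By \eqref{both bounds} and Lemma \ref{one height}, the union of the sets $\cE_D$ with $D\in\cD$ has $O(x^{8/7+82\eta}M^{-2})$ elements. If $q\in(Q,2Q]$ lies outside this union, then for $(a,q)=1$ and $1\leq y\leq x$,
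$$0\leq S_Z(y;q,a)-S(y;q,a)\leq\sum_{D\in\cD}|T_D(q,a)|\ll Mx^{-\eta}\log x.$$
Since $Z^{1/2}\geq x^{1/24}\geq x^\eta$, Lemma \ref{small squares} with $\epsilon=\eta/2$ gives
$$S_Z(y;q,a)=c(q)\frac yq+O(Mx^{-\eta/2}).$$
This proves (i).

(ii) By \eqref{both bounds} and Lemma \ref{two heights}, the size of the union of the sets $\cE_D^*$ with $D\in\cD$ is within the stated bound. Let $q\in(Q,2Q]$ lie outside this union, and let $(a,q)=1$.

Write $w(n)$ for the number of primes of $\cL$ dividing $n$. By \eqref{sizes}, we have $w(n)\leq12$ for $n\leq x$, and in particular $w(q)\leq 12$. Mertens' theorem then shows that
$$\sigma:=\sum_{\substack{\ell\in\cL\\ \ell\nmid q}}\frac1\ell=\log\left(1+\frac{\eta\log x}{\log(Mx^{-3\eta})}\right)+O\left(\frac1{\log x}\right)\geq\frac\eta2.$$
The total weight of the progression is
$$\sum_{\substack{n\leq x\\ n\equiv a\bmod q}}w(n)=\sigma\frac xq+O(Mx^{-2\eta}).$$
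We bound the weight of the terms divisible by some $p^2$, where necessarily $p\nmid q$, according to the size of $p$.

Case 1: $p\leq x^\eta$. Such a prime is not in $\cL$, so the contribution is at most
$$\sum_{p\leq x^\eta}\sum_{\substack{\ell\in\cL\\ \ell\nmid q}}\left(\frac x{q\ell p^2}+1\right)\leq\frac\sigma2\,\frac xq+Mx^{-\eta}.$$

Case 2: $x^\eta<p\leq Z$. The contribution is at most
$$12\sum_{x^\eta<p\leq Z}\left(\frac M{p^2}+1\right)\ll Mx^{-\eta}.$$

Case 3: $p>Z$. A term of positive weight now lies in one of the sets $T_D^*(q,a)$. By the choice of $q$, the contribution is at most
$$12\sum_{D\in\cD}|T_D^*(q,a)|\ll Mx^{-\eta}\log x.$$

Subtracting the three contributions, we find that
$$12\,S(x;q,a)\geq\sum_{\substack{n\leq x\\ n\equiv a\bmod q}}\mu^2(n)w(n)\geq\frac\eta4\,\frac xq-O(Mx^{-\eta}\log x).$$
Since $M\leq2x/q$ and $x$ is large, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BV}]
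We may assume that $x$ is large. By Theorem \ref{Hooley}, the moduli $q\leq x^{1/2}$ contribute $O(x^{4/5})$. We cover the remaining moduli by $O(\log x)$ intervals $(Q,2Q]$ with $x^{1/2}\leq Q\leq x^{6/7-\epsilon}$, so that $M=x/Q\geq x^{1/7+\epsilon}$. In each interval we apply Theorem \ref{technical} (i), using the trivial bound $E(y;q,a)\ll M$ for the exceptional moduli. The interval contributes
$$\ll QMx^{-\eta/2}+\frac{x^{8/7+82\eta}}M\leq x^{1-\eta/2}+x^{1-\epsilon+82\eta}.$$
The theorem follows with $\eta=\min(\frac\epsilon{83},\frac1{400})$ and $\kappa=\eta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\kappa:=\frac12\min(\epsilon,\frac1{22})$, $\eta:=\kappa/82$ and $c:=\eta/50$. Since $c(q)\geq6/\pi^2$, Theorem \ref{Hooley} shows that no modulus $q\leq x^{1/2}$ is exceptional. We cover the remaining moduli by the intervals $(Q',2Q']$ with $Q'=2^ix^{1/2}<Q$ and $i\geq0$. By Theorem \ref{technical} (ii), the number of exceptions in such an interval is
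$$\ll x^{\kappa}Q'\left(\left(\frac{Q'^{\,11}}{x^{10}}\right)^{1/7}+\left(\frac{Q'}x\right)^{1/2}\right)\leq x^\kappa Q'\left(x^{-11\epsilon/7}+x^{-1/22}\right)\ll Q'x^{-\kappa}.$$
The sum over $Q'$ is $\ll Qx^{-\kappa}\leq Q^{1-\kappa}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few classes}]
Decreasing $\delta$ only enlarges the set being counted, so we may assume that $\delta\leq\epsilon/2$. It is enough to treat $q\in(Q,2Q]$ with $Q$ large. In this proof we put
$$M:=Q^\delta,\qquad X:=2QM,\qquad H:=\lceil(\log Q)^2\rceil,\qquad K:=\lceil4/\delta\rceil+2.$$

Suppose that $n(q,a)>q^{1+\delta}$. The $\lfloor M\rfloor$ numbers $a+hq$ with $0\leq h<\lfloor M\rfloor$ are at most $Mq\leq\min(X,q^{1+\delta})$, so none of them is squarefree. At most $M/2+M^{1/2}$ of them are divisible by the square of a prime $p\leq M^{1/2}$. Hence $\gg M/\log Q$ of them lie in $\cB_D$, for one of the $O(\log Q)$ values $D=2^iM^{1/2}<X^{1/2}$ with $i\geq 0$.

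Cut these terms into at most $M/H+1$ blocks, each of at most $H$ consecutive terms. Some block contains $\gg\log Q$ elements of $\cB_D$, and so at least $K$. If $u$ is its first term, then $(u,q)$ is counted by $N_K(X,H,D)$, and this pair determines $(q,a)$. We have $H\leq D^2$ and $D^K\geq Q^{2+\delta}\geq X$. By Lemmas \ref{tuples} and \ref{one height}, the number of pairs $(q,a)$ is therefore
$$\ll_{\delta,\epsilon}Q^{\epsilon/7}X^{8/7}\ll Q^{8/7+\epsilon}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For large $Q$, apply Theorem \ref{technical} (ii) with $x=Q^{1+\delta}$ and $\eta=\min(\frac\epsilon{164},\frac1{400})$. This is permitted, since $\frac1{10}<\delta\leq1$ gives $x^{1/2}\leq Q\leq x^{10/11}$. Every non-exceptional $q\in(Q,2Q]$ satisfies $n(q)\leq x<q^{1+\delta}$. Here $M=Q^\delta$, so the number of exceptions is
$$\ll Q^\epsilon\left(Q^{\frac{8-10\delta}7}+Q^{1-\frac\delta2}\right).$$
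For $\delta\leq\frac2{13}$ the first term dominates, and $\frac{8-10\delta}7=1-\frac{10}7(\delta-\frac1{10})$. Summing over dyadic intervals gives \eqref{main bound}. The last assertion follows by taking $\delta$ close to $\frac1{10}$, and then choosing the $\epsilon$ in \eqref{main bound} small enough that the exponent is less than $1$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The bottleneck in Lemma \ref{one height} is $D=X^{2/7}$. For this value, the conditions \eqref{conditions} with $k=3$ are expected to leave about $X^{8/7}$ pairs $(u,v)$. With $k=4$ they should leave only about $X^{6/7}$ pairs. But there are about $X^{8/7}$ lattices to consider, and Lemma \ref{lattice} allows one point in each. To lower our exponents by this method, one would need to show that most of these lattices contain no primitive point of $[1,X]^2$.
\end{remark}

\begin{remark}
Proposition \ref{transfer two} only sees the terms which have a prime factor in $\cL$. These form a positive proportion of the progression, but far from all of it. This is why we obtain a lower bound, and not an asymptotic formula, for moduli between $x^{6/7}$ and $x^{10/11}$.
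\end{remark}

\begin{remark}
The average over $q$ is essential. One modulus accounts for only about $M^2$ of the pairs counted in Proposition \ref{transfer one}, which in our critical range is much less than the bound of Lemma \ref{tuples}. We obtain no new estimate for $n(q)$ for an individual modulus.
\end{remark}

\end{document}
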